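\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bq}{{\bar q}}

\begin{document}
\title{\Large From Descent to Isoperimetry\\ \large with applications to Lie groups and heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}: {\em We show that $U$-bounds, isoperimetric inequalities and $q$-logarithmic Sobolev inequalities are all equivalent to one pointwise condition on a regular potential, and we prove the isoperimetric functional inequality conjectured by Bobkov and Zegarli\'nski. The results apply to all Carnot groups, to heat kernels with Gaussian bounds, and to Gibbs measures.}}

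\tableofcontents

\section{Introduction}

Let $d\mu=Z^{-1}e^{-U}d\lambda$ be a probability measure on a metric measure space. Hebisch and Zegarli\'nski \cite{HZ} derived coercive inequalities for $\mu$, without curvature assumptions, from estimates which they called $U$-bounds. Inglis, Kontis and Zegarli\'nski \cite{IKZ} studied the $L_1$ version
\[
\mu(|f|U^\beta)\le A\,\mu|\nabla f|+A'\mu|f|,\qquad \beta=1/q\in(0,1].
\]
For potentials with $|\nabla U|\le aU^\beta+b$, their main result \cite[Theorem 4.5]{IKZ} identifies this bound with an $L_1\Phi$-entropy inequality, and with the isoperimetric inequality of profile $t\log^\beta(1/t)$. For $q\le2$ it also yields the logarithmic Sobolev inequality $LS_q$ and Bobkov's inequality $IFI_2$ \cite{Bo}. Three problems remain.

The first is to decide when the $U$-bound holds. For $U=\alpha d^p$, $\frac1p+\frac1q=1$, the known proof needs an upper bound on the sub-Laplacian of the distance $d$. Such a bound holds on H-type groups \cite{HZ}. It also follows from the measure contraction property, which holds on Carnot groups of step two \cite{BR} but fails already on the Engel group \cite{BoR}. With other homogeneous norms in place of $d$, Poincar\'e inequalities and weaker isoperimetric profiles have been obtained \cite{BDZ,CFZ,Q}. The second problem, raised in the introduction of \cite{IKZ}, is to find conditions under which inequalities of different orders in the gradient are equivalent. Under curvature assumptions this is known \cite{BL,M}. The third is the conjecture of \cite{BZ}, restated in \cite[Remark 4.6]{IKZ}, that super-Gaussian measures satisfy
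\[
\U_q(\mu f)\le\mu\big(\U_q(f)^q+C|\nabla f|^q\big)^{1/q},\qquad 0\le f\le1,\quad 1<q\le2, \eqno{(IFI_q)}
\]
where $\U_q$ is the isoperimetric function of the density proportional to $e^{-|x|^p}$ on the line.

We answer all three questions. Assume only local doubling, a local Poincar\'e inequality, and a weak form of the above bound on $|\nabla U|$. Then the $U$-bound, the isoperimetric inequality and, for $q\le2$, also $LS_q$ and $IFI_q$ are each equivalent to the following \emph{descent condition}: from every distant point $x$ one can lower $U$ by $1$ by moving a distance $O(U(x)^{-\beta})$. For $U=\alpha d^p$ one simply follows a geodesic. So the results of \cite{IKZ} for H-type groups hold on every connected non-compact Lie group, for every $p>1$. The equivalence of $IFI_q$ with isoperimetry holds on any metric probability space.

We also study the sharp constant. The asymptotic isoperimetric constant turns out to be exactly $1/A_*$, where $A_*$ is the best constant in the $U$-bound. On a Carnot group the natural guess is that complements of balls are asymptotically optimal for $e^{-\alpha d^p}$. We prove this in step two, and disprove it on every group of rank two and higher step. We do not determine the constant in the latter case.

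Heat kernel measures give another application. Baudoin and Yang \cite{BY} recently proved logarithmic Sobolev and Bobkov type inequalities for them under a Li--Yau inequality. Their result covers all Carnot groups, and they show that their hypothesis amounts to doubling together with a gradient bound for the semigroup. We obtain Gaussian isoperimetry from two-sided Gaussian bounds, with no gradient bound.

The descent condition is a relative of the Lyapunov conditions of \cite{BCG}. It is closest to the condition by which Gressman \cite{Gr} obtains non-local inequalities, comparing a weight with its values on a unit ball. Here the scale shrinks with $U$, which produces the correct profile and makes the condition necessary. Dimension-free isoperimetry for product measures is known by other methods \cite{Ba,BCR,M,MS}, and the case $q=2$ of our functional inequality is in \cite{BM}.

Section 2 derives the $U$-bound from descent. Section 3 treats isoperimetry and the converse implication. Section 4 proves $IFI_q$ and collects the equivalences in Theorem \ref{main}. Section 5 contains the applications to groups and heat kernels, and Section 6 extends $IFI_q$ to Gibbs measures.

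\section{$U$-bounds from descent}\label{s2}

Let $(\M,d)$ be an unbounded geodesic space whose closed balls $B(x,r)$ are compact. Fix $o\in\M$ and write $d(x)=d(o,x)$. Test functions $f$ are always bounded and Lipschitz, and
\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.
\]
Let $\lambda$ be a Borel measure, positive and finite on balls. We assume that for every $R$ there is $C_R$ such that all balls $B$ of radius $r\le R$ satisfy
\begin{equation}\label{PI}
\lambda(2B)\le C_R\lambda(B),\qquad \int_B|f-f_B|\,d\lambda\le C_R\,r\int_{3B}|\nabla f|\,d\lambda,
\end{equation}
where $f_B$ is the $\lambda$-mean of $f$ on $B$. As is standard, local doubling on a geodesic space implies that volumes grow at most exponentially, and that for some $C,Q$ and all $0<r\le r'\le1$,
\begin{equation}\label{vol}
\frac{\lambda(B(x,r'))}{\lambda(B(x,r))}\le C\Big(\frac{r'}r\Big)^Q,\qquad |\log\lambda(B(x,1))|\le C(1+d(x)).
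\end{equation}

Fix $q\in[1,\infty)$ and $\beta=1/q$. Let $U:\M\to[1,\infty)$ be a Borel function and put $\rho=U^{-\beta}$. Our standing assumption is that, for some $a\geq1$,
\[
\lim_{d(x)\to\infty}\frac{U(x)}{d(x)}=\infty,\qquad |U(y)-U(x)|\le a\ \text{ whenever } d(x,y)\le\rho(x). \eqno{(R)}
\]
The second part holds if $U$ is locally Lipschitz with $|\nabla U|\le CU^\beta$, and also for bounded measurable perturbations of such $U$. Under $(R)$, $U$ is bounded on balls and $e^{-\theta U}$ is integrable for all $\theta>0$. Let $d\mu=Z^{-1}e^{-U}d\lambda$ be the associated probability measure. The descent condition asks for constants $K,L$ such that
\[
U(x)\ge L\ \Longrightarrow\ \exists\,y:\quad d(x,y)\le K\rho(x),\quad U(y)\le U(x)-1. \eqno{(D)}
\]

\begin{lemma}\label{chain}
Let $k\in\mathbb N$. If $U(x)\ge4ka$ and $d(x,y)\le k\rho(x)$, then $|U(y)-U(x)|\le2ka$ and $\frac12\le\rho(y)/\rho(x)\le2$.
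\end{lemma}
\begin{proof}
Cut a geodesic from $x$ to $y$ into $2k$ equal steps. As long as $U\le2U(x)$ we have $\rho\ge\rho(x)/2$, so the next step changes $U$ by at most $a$. Since $2ka\le U(x)/2$, this remains so up to $y$.
\end{proof}

\begin{theorem}\label{DU}
Condition $(D)$ implies that, for some $A,A'$ and all $f$,
\begin{equation}\label{UB}
\mu(|f|U^\beta)\le A\,\mu|\nabla f|+A'\mu|f|.
\end{equation}
\end{theorem}
\begin{proof}
We may take $K\in\mathbb N$. Let $n\in\mathbb N$, to be chosen later, and $k=2nK+1$. Constants $C$ below do not depend on $n$. Take $M\ge\max(L+2n,12ka)$ with $20kM^{-\beta}\le1$. By the Vitali covering lemma there are points $x_i\in\{U\ge M\}$ such that, with $\rho_i=\rho(x_i)$, the balls $B_i=B(x_i,\rho_i)$ cover $\{U\ge M\}$ and the balls $\frac15B_i$ are disjoint.

Starting from $x_i$, apply $(D)$ repeatedly until $U$ has dropped by at least $n$. This takes at most $n$ steps. Each begins at a point where $U\ge\max(L,U(x_i)/2)$, so it has length at most $2K\rho_i$. We reach a point $y_i$ such that
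\[
B_i':=B(y_i,\rho_i)\subset kB_i,\qquad U\le U(x_i)-n+a\ \text{ on }B_i'.
\]
By Lemma \ref{chain}, on $3kB_i$ we have $|U-U(x_i)|\le6ka$ and $\rho/\rho_i\in[\frac12,2]$.

The balls $3kB_i$ have overlap at most $Ck^Q$. Indeed, if $z\in3kB_i$, then $\frac15B_i$ lies in $B(z,7k\rho(z))$, and by \eqref{vol} it occupies a fraction at least $C^{-1}k^{-Q}$ of that ball. Also $\lambda(B_i)\le Ck^Q\lambda(B_i')$. Comparing $f$, on $B_i$ and on $B_i'$, with its mean over $kB_i$, we obtain from \eqref{PI}
\[
\int_{B_i}|f|\,d\lambda\le Ck^Q\int_{B_i'}|f|\,d\lambda+Ck^{Q+1}\rho_i\int_{3kB_i}|\nabla f|\,d\lambda .
\]
Multiplication by $e^{-U(x_i)}/(Z\rho_i)$ gives
\[
\int_{B_i}|f|U^\beta d\mu\le Ck^Qe^{-n}\int_{B_i'}|f|U^\beta d\mu+Ck^{Q+1}e^{6ka}\int_{3kB_i}|\nabla f|\,d\mu .
\]
Summing over $i$ and adding the integral over $\{U<M\}$, we find
\[
\mu(|f|U^\beta)\le Ck^{2Q}e^{-n}\mu(|f|U^\beta)+Ck^{2Q+1}e^{6ka}\mu|\nabla f|+M^\beta\mu|f|.
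\]
Since $k$ is linear in $n$, we can choose $n$ with $Ck^{2Q}e^{-n}\le\frac12$. The first term on the right is finite and can be absorbed.
\end{proof}

The next lemma is \cite[Theorem 2.6]{IKZ}. We recall the proof in our setting.

\begin{lemma}\label{cheeger}
The bound \eqref{UB} implies $\mu|f-\mu f|\le c_0\,\mu|\nabla f|$ for some $c_0$.
\end{lemma}
\begin{proof}
Let $B$ be a ball outside which $U^\beta\ge2A'$, and let $g=f-f_B$. Since $U$ is bounded on $3B$, \eqref{PI} gives $\mu(|g|\Ind_B)\le C\mu|\nabla f|$. By \eqref{UB}, $\mu(|g|\Ind_{B^c})\le C\mu|\nabla f|+\frac12\mu|g|$. Add these, and use $\mu|f-\mu f|\le2\mu|g|$.
\end{proof}

\section{Isoperimetric inequalities}

For a Borel set $E$ put
\[
\mu^+(E)=\liminf_{\varepsilon\downarrow0}\varepsilon^{-1}\mu\big(\{d(\cdot,E)<\varepsilon\}\setminus E\big),\qquad
\mathcal I_\mu(t)=\inf\{\mu^+(E):\mu(E)=t\}.
\]
We use two facts, valid on any metric probability space \cite[Chapter 3]{BH}. The first is the coarea inequality $\mu|\nabla f|\ge\int\mu^+(\{f>s\})\,ds$. The second is that, if $\mu^+(E)<\infty$, there are Lipschitz functions $f_n$ of $d(\cdot,E)$ with
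\begin{equation}\label{approx}
\Ind_E\le f_n\le1,\qquad\mu(f_n>0)\to\mu(E),\qquad\limsup_n\mu|\nabla f_n|\le\mu^+(E).
\end{equation}
Write $\hat t=\min(t,1-t)$, $\ell(t)=\log(e/\hat t)$ and $G(t)=\hat t\,\ell(t)^\beta$. The function $G$ increases on $[0,\frac12]$. The isoperimetric inequality in question is
\begin{equation}\label{iso}
\mu^+(E)\ge c_I\,G(\mu(E))\quad\text{for all Borel sets }E,
\end{equation}
with $c_I>0$. For $q>1$ one has $G\asymp\U_q$ \cite{BZ}. For $\sigma\ge1$ we also consider the Faber--Krahn inequality: there are $c,t_0>0$ such that, for $t\le t_0$,
\[
\mu|\nabla f|^\sigma\ge c\,\log^{\sigma\beta}(1/t)\,\mu f^\sigma\quad\text{whenever } f\ge0,\ \mu(f>0)\le t. \eqno{(FK_\sigma)}
\]

\begin{theorem}\label{UI}
The bound \eqref{UB} implies $(FK_1)$ with any constant $c<1/A$. It also implies \eqref{iso}, and $(FK_\sigma)$ for all $\sigma\ge1$.
\end{theorem}
\begin{proof}
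Let $f\ge0$ with $\mu(f>0)\le t=e^{-T}$, and fix $\theta,\delta\in(0,1)$. Put $S=\{U\le\theta T\}$ and $r=\delta T^{-\beta}/3$. Cover $S$ by the balls $B_j=B(x_j,r)$, where $(x_j)$ is a maximal $r$-separated subset of $S$. On $3B_j$ we have $|U-U(x_j)|\le a$, and the overlap of these balls is bounded independently of $\delta$ and $T$.

By $(R)$, $d(x_j)=o(T)$ uniformly in $j$ as $T\to\infty$. Hence $\lambda(B_j)\ge e^{-o(T)}$ by \eqref{vol}, while
\[
\lambda(B_j\cap\{f>0\})\le Ze^{\theta T+a}e^{-T}.
\]
So for large $T$ the function $f$ vanishes on half of each $B_j$, and then $\int_{B_j}f\,d\lambda\le2\int_{B_j}|f-f_{B_j}|\,d\lambda$. Applying \eqref{PI} and summing gives $\mu(f\Ind_S)\le C\delta T^{-\beta}\mu|\nabla f|$. Outside $S$ we use \eqref{UB}. Altogether,
\[
T^\beta\mu f\le(A\theta^{-\beta}+C\delta)\,\mu|\nabla f|+A'\theta^{-\beta}\mu f .
\]
Taking $\theta$ near $1$, $\delta$ small and then $T$ large proves the first claim.

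For $(FK_\sigma)$, apply $(FK_1)$ to $f^\sigma$ and use H\"older's inequality. For \eqref{iso}, take $f_n$ as in \eqref{approx}. Apply $(FK_1)$ to $f_n$ if $\mu(E)<t_0$, and to $1-f_n$ if $1-\mu(E)<t_0$. In the remaining range apply Lemma \ref{cheeger} to $f_n$.
\end{proof}

\begin{rem}\label{const}
The constant $c_I$ obtained from $(D)$ in this way depends only on $\beta,a,K,L$, the constants $C_R$, the volume $\lambda(B(o,1))$, and upper and lower bounds for $U$ in terms of $d$.
\end{rem}

Nothing is lost in Theorem \ref{UI}. Let $A_*\in[0,\infty]$ be the infimum of those $A$ for which \eqref{UB} holds with some $A'$, and let
\[
\kappa(\mu)=\liminf_{t\to0}\frac{\mathcal I_\mu(t)}{t\log^\beta(1/t)} .
\]

\begin{theorem}\label{kappa}
We have $\kappa(\mu)=1/A_*<\infty$.
\end{theorem}
\begin{proof}
Theorem \ref{UI} and \eqref{approx} give $\kappa(\mu)\ge1/A_*$. Conversely, suppose that $A>1/\kappa(\mu)$. Let $\theta\in(0,1)$ and $\mu(E)=t>0$. Two applications of Jensen's inequality give
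\[
\mu(U^\beta\Ind_E)\le t\Big(\frac1\theta\log\frac{\mu e^{\theta U}}t\Big)^\beta\le\theta^{-\beta}t\log^\beta(1/t)+C_\theta t .
\]
If $\theta$ is close to $1$, the right side is at most $A\mu^+(E)+C_\theta t$ for all small $t$. For the other values of $t$ it is at most $Ct$. Taking $E=\{|f|>s\}$ and integrating in $s$ yields \eqref{UB}, by the coarea inequality. Finally, testing \eqref{UB} on $(1-d(x,\cdot)/\rho(x))_+$ with $d(x)\to\infty$ shows that $A_*>0$.
\end{proof}

\begin{proposition}\label{FD}
If $(FK_\sigma)$ holds for some $\sigma\ge1$, then $(D)$ holds.
\end{proposition}
\begin{proof}
Fix $m\in\mathbb N$. Let $U(x)$ be large, write $\rho=\rho(x)$, and suppose that $U>U(x)-1$ on $B(x,4^m\rho)$, where $4^m\rho\le1$. Put $b_j=\mu(B(x,2^j\rho))$. By $(R)$ and \eqref{vol},
\[
b_{2m}\le C4^{mQ}b_0,\qquad b_{2m}\le Z^{-1}e^{1-U(x)}\lambda(B(x,1))\le e^{-U(x)/2}.
\]
By the first bound, $b_{j+1}\le C'b_j$ for some $j$ with $m\le j<2m$, where $C'$ does not depend on $m$. Apply $(FK_\sigma)$ with $t=e^{-U(x)/2}$ to $f=\min\{1,(2-d(x,\cdot)/(2^j\rho))_+\}$. We get
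\[
c\,(U(x)/2)^{\sigma\beta}\,b_j\le(2^j\rho)^{-\sigma}b_{j+1}\le C'2^{-m\sigma}U(x)^{\sigma\beta}\,b_j .
\]
This is false once $m$ is large enough. For such an $m$, condition $(D)$ holds with $K=4^m$.
\end{proof}

\section{Isoperimetric functional inequalities}

We call $J:[0,1]\to[0,\infty)$ a \emph{profile} if it is continuous, concave, symmetric about $\frac12$, of class $C^2$ on $(0,1)$, and
\begin{equation}\label{profile}
C_0^{-1}G\le J\le C_0G,\qquad|J''(t)|\le C_0\,\ell(t)^{\beta-1}/\hat t .
\end{equation}
A direct computation shows that $J_\beta(t)=t(1-t)\log^\beta\frac e{t(1-t)}$ is a profile for every $\beta\in(0,1]$.

For $1<q\le2$ the function $\U_q$ is a profile too. Recall that $\U_q=f_p\circ F_p^{-1}$, where $f_p=F_p'$ is the probability density proportional to $e^{-|x|^p}$ and $p\ge2$. At $t=F_p(x)$ we have $\U_q''(t)=-p(p-1)|x|^{p-2}/\U_q(t)$ and $|x|^p\le C\ell(t)$. Since $1-\frac2p-\beta=\beta-1$, \eqref{profile} follows.

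Put $\bq=\min(q,2)$.

\begin{theorem}\label{IFI}
Let $\mu$ be a Borel probability measure on any metric space, and let $J$ be a profile. Then \eqref{iso} holds if and only if there is $K_J$ such that
\begin{equation}\label{ifi}
J(\mu f)\le\mu\big(J(f)^\bq+K_J^\bq|\nabla f|^\bq\big)^{1/\bq}
\end{equation}
for all Lipschitz $f$ with values in $[0,1]$. One can take $K_J=C(\beta,C_0)/c_I$.
\end{theorem}
\begin{proof}
Applying \eqref{ifi} to the functions in \eqref{approx} gives \eqref{iso}. For the converse, we may assume that $\mu f>0$ and, replacing $f$ by $1-f$ if necessary, that $f$ has a median $m_0\le\frac12$. Define
\[
m=\max(m_0,\tfrac12\mu f)\in(0,\tfrac12],\qquad \Lambda=\ell(m),\qquad\gamma=1-1/\bq=\min(\tfrac12,1-\beta),
\]
and, for $s\in[0,1]$,
\[
\psi(s)=\begin{cases}\log(s/m),&s\ge m,\\1-s/m,&s\le m,\end{cases}\qquad
w=\frac{\min(\psi,\psi^2)}\Lambda\in[0,1].
\]
Let $D(s)=J(m)+J'(m)(s-m)-J(s)$. By concavity, $J(\mu f)-\mu J(f)\le\mu D(f)$. By H\"older's inequality, $(u^\bq+v^\bq)^{1/\bq}\ge(1-w)u+w^\gamma v$ for $u,v\ge0$, with the convention $w^0=1$. It is therefore enough to prove
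\begin{equation}\label{goal}
\mu\big((D+wJ)(f)\big)\le K_J\,\mu\big(w(f)^\gamma|\nabla f|\big).
\end{equation}
We compare both sides with $\mu\,\Xi(f)$, where $\Xi(s)=\Lambda^{\beta-1}\big|\int_m^s\psi\big|$.

\emph{Step 1: $D+wJ\le C(\beta,C_0)\,\Xi$.} Let $s\le m$. Then $\Xi=\frac12\Lambda^{\beta-1}m\psi^2$ and $J\le C_0m\Lambda^\beta$, so $wJ\le2C_0\Xi$. Moreover
\[
D(s)\le C_0\Lambda^{\beta-1}\int_s^m\frac{u-s}u\,du\le C_0\Lambda^{\beta-1}\frac{(m-s)^2}m=2C_0\Xi(s).
\]
Now let $s\ge m$. Then $\int_m^s\psi=s(\psi-1+e^{-\psi})\ge\frac s3\min(\psi,\psi^2)$ and $J(s)\le C_0s\Lambda^\beta$, so $wJ\le3C_0\Xi$. To bound $D(s)=\int_m^s(s-u)|J''(u)|\,du$, put $s'=\min(s,\frac12)$. We have
\[
\int_m^{s'}|J''|\le\frac{C_0}\beta\big(\Lambda^\beta-\ell(s')^\beta\big)\le\frac{C_0}\beta\Lambda^{\beta-1}\big(\Lambda-\ell(s')\big)\le\frac{C_0}\beta\Lambda^{\beta-1}\psi(s).
\]
If $s>\frac12$, the remaining part of $D(s)$ is at most $C_0\int_{1/2}^s\frac{s-u}{1-u}du\le2C_0(s-m)^2$. In that case $\Lambda\le\psi(s)+2$ and $s-m\le\min(1,\psi(s))$, whence $s-m\le3\psi(s)/\Lambda$. Thus in all cases
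\[
D(s)\le C_0(\beta^{-1}+6)\,\Lambda^{\beta-1}(s-m)\psi(s)\le2C_0(\beta^{-1}+6)\,\Xi(s),
\]
the last step by concavity of $\psi$ on $[m,1]$.

\emph{Step 2: $\mu\,\Xi(f)\le4c_I^{-1}\mu(w(f)^\gamma|\nabla f|)$.} Write $\mu\,\Xi(f)=\Lambda^{\beta-1}(S_++S_-)$ with
\[
S_+=\int_m^1\psi(s)\,\mu(f>s)\,ds,\qquad S_-=\int_0^m\psi(s)\,\mu(f\le s)\,ds.
\]
The coarea inequality for $\int_0^fw^\gamma$, together with \eqref{iso}, gives
\begin{equation}\label{wco}
\mu\big(w(f)^\gamma|\nabla f|\big)\ge c_I\int_0^1w(s)^\gamma\,G(\mu(f>s))\,ds .
\end{equation}
Since $2\gamma\le1$, $\gamma\le1-\beta$ and $\psi\le\Lambda$, considering $\psi\le1$ and $\psi\ge1$ separately shows that
\begin{equation}\label{key}
w^\gamma\max(1,\psi)^\beta\ge\Lambda^{\beta-1}\psi .
\end{equation}
For $s>m$, Markov's inequality gives $t:=\mu(f>s)\le\min(\frac12,2m/s)$. So $G(t)\ge t\max(1,\psi(s))^\beta$, and by \eqref{key} the range $s>m$ contributes at least $\Lambda^{\beta-1}S_+$ to the integral in \eqref{wco}.

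If $m=m_0$, then for $s<m$ we have $\mu(f\le s)\le\frac12$ and $\psi\le1$. So this range contributes at least $\Lambda^{\beta-1}S_-$. Otherwise $\mu f=2m$, and
\[
S_+\ge\log\tfrac32\int_{3m/2}^1\mu(f>s)\,ds\ge\tfrac m2\log\tfrac32\ge\tfrac13S_- ,
\]
because $S_-\le m/2$. This completes Step 2, and \eqref{goal} follows.
\end{proof}

For $J=\U_q$ and $1<q\le2$, inequality \eqref{ifi} is $IFI_q$. It is known to imply $LS_q$ \cite{BZ}. We include the usual limiting argument.

\begin{corollary}\label{LS}
For $1\le q\le2$, inequality \eqref{iso} implies
\[
\Ent_\mu(|f|^q):=\mu\Big(|f|^q\log\frac{|f|^q}{\mu|f|^q}\Big)\le C\mu|\nabla f|^q. \eqno{(LS_q)}
\]
\end{corollary}
\begin{proof}
Let $g=(|f|+\eta)^q$ with $\eta>0$, and let $\Lambda=\log(e/\varepsilon)$. As $\varepsilon\to0$,
\[
J_\beta(\varepsilon g)=\varepsilon\Lambda^\beta g-\varepsilon\beta\Lambda^{\beta-1}\big(g\log g+o(1)\big)
\]
uniformly. Apply \eqref{ifi} with $J=J_\beta$ to $\varepsilon g$, and use $(u^q+v^q)^{1/q}\le u+\beta v^qu^{1-q}$. In the limit we get $\Ent_\mu(g)\le K_J^q\,\mu(g^{1-q}|\nabla g|^q)\le(qK_J)^q\mu|\nabla f|^q$. Now let $\eta\to0$.
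\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $q\in[1,\infty)$ and $\beta=1/q$. Assume \eqref{PI} and $(R)$, and let $d\mu=Z^{-1}e^{-U}d\lambda$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] the descent condition $(D)$;
\item[\rm(ii)] the $U$-bound \eqref{UB};
\item[\rm(iii)] the isoperimetric inequality \eqref{iso};
\item[\rm(iv)] inequality \eqref{ifi} for one, or for every, profile $J$;
\item[\rm(v)] $(FK_\sigma)$ for one, or for every, $\sigma\ge1$.
\end{itemize}
If $q\le2$ they are also equivalent to $LS_q$, and if $1<q\le2$ to $IFI_q$.
\end{theorem}
\begin{proof}
Theorem \ref{DU} gives (i)$\Rightarrow$(ii), Theorem \ref{UI} gives (ii)$\Rightarrow$(iii),(v), and Proposition \ref{FD} gives (v)$\Rightarrow$(i). Theorem \ref{kappa} gives (iii)$\Rightarrow$(ii), and Theorem \ref{IFI} gives (iii)$\Leftrightarrow$(iv). By Corollary \ref{LS}, (iii) implies $LS_q$. Finally $LS_q$ implies $(FK_q)$, because $\Ent_\mu(f^q)\ge\mu f^q\,\log(1/\mu(f>0))$ by Jensen's inequality.
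\end{proof}

\begin{rem}
In the setting of \cite{IKZ}, their Theorem 4.5 adds the $L_1\Phi$-entropy inequality to this list. The regularity in $(R)$ cannot be dropped. On the line, let $U=1+x^2+\sum_{n\ge1}n\Ind_{[n,n+e^{-2n}]}$. Then $LS_2$ holds by the criterion of \cite{BG}, while half-lines starting inside the spikes violate \eqref{iso}.
\end{rem}

\section{Application of results}

For $p>1$ and $\alpha>0$, let $d\mu_p=Z^{-1}e^{-\alpha d^p}d\lambda$ and $\frac1p+\frac1q=1$.

\begin{theorem}\label{dp}
On every space as in Section \ref{s2}, the measure $\mu_p$ satisfies {\rm(i)--(v)} of Theorem \ref{main}, and $0<\kappa(\mu_p)<\infty$. For $p\ge2$ it satisfies $LS_q$ and $IFI_q$. This applies to every connected non-compact Lie group with a left-invariant Carnot--Carath\'eodory distance and left Haar measure.
\end{theorem}
\begin{proof}
The potential $U=1+\alpha d^p$ satisfies $|\nabla U|\le CU^\beta$, so $(R)$ holds. Moving from a distant point $x$ by $K\rho(x)$ along a geodesic towards $o$ lowers $U$ by $(p\alpha^{1/p}+o(1))K$. So $(D)$ holds, and Theorems \ref{main} and \ref{kappa} apply. On Lie groups \eqref{PI} is well known; see \cite{VSC}, and \cite{BPV} for the non-unimodular case.
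\end{proof}

Let now $\G$ be a Carnot group, with identity $o$, dilations $\delta_r$ and homogeneous dimension $Q$. By Pansu's theorem, $|\nabla f|$ is almost everywhere the length of the sub-gradient. For a function $N$ put $|\nabla^-N|(x)=\limsup_{y\to x}(N(x)-N(y))_+/d(x,y)$.

\begin{corollary}
Let $N$ be a Lipschitz function on $\G$, positive away from $o$, with $N\circ\delta_r=rN$. The measure $Z^{-1}e^{-N^p}d\lambda$ has the properties listed in Theorem \ref{main} if and only if $\inf_{\{N=1\}}|\nabla^-N|>0$.
\end{corollary}
\begin{proof}
Condition $(R)$ holds for $U=1+N^p$. Suppose that $|\nabla^-N|\ge2c$ on $\{N=1\}$, and hence on $\G\setminus\{o\}$. For $r<d(x)$, the minimum of $N+c\,d(x,\cdot)$ over $B(x,r)$ is then attained at a point $y$ with $d(x,y)=r$. So $N(y)\le N(x)-cr$, which gives $(D)$. Conversely, let $N(x)=1$. Apply $(D)$ at $\delta_Rx$ and dilate back. We find $y$ with $d(x,y)\le KR^{-p}$ and $N(y)^p\le1-R^{-p}$. Letting $R\to\infty$ gives $|\nabla^-N|(x)\ge1/(pK)$.
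\end{proof}

This criterion should be compared with the negative result for smooth norms in \cite[Theorem 6.3]{HZ}.

\bigskip\noindent\textbf{The Sharp Constant.} On $\G$ we have $\mu_p(d>R)=c\int_R^\infty e^{-\alpha r^p}r^{Q-1}dr$. Complements of balls therefore give
\begin{equation}\label{balls}
\limsup_{t\to0}\frac{\mathcal I_{\mu_p}(t)}{t\log^{1/q}(1/t)}\le p\alpha^{1/p}.
\end{equation}

\begin{theorem}\label{sharp}
If $\G$ has step at most two, then $\mathcal I_{\mu_p}(t)\sim p\alpha^{1/p}\,t\log^{1/q}(1/t)$ as $t\to0$. If $\G$ has rank two and step at least three, then $0<\kappa(\mu_p)<p\alpha^{1/p}$.
\end{theorem}
\begin{proof}
\emph{Step at most two.} Let $\phi_s(x)$ be the point at distance $s\,d(x)$ from $o$ on the geodesic from $o$ to $x$, which is unique for almost every $x$. By the measure contraction property \cite{BR}, there is $n$ such that $\lambda(\phi_s(E))\ge s^n\lambda(E)$ for all measurable $E$ and $s\in(0,1)$. Hence $\int g\circ\phi_s\,d\lambda\le s^{-n}\int g\,d\lambda$ for $g\ge0$.

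Take $g=fe^{-\alpha d^p}$ with $f\ge0$ compactly supported. Subtract $\int g\,d\lambda$, divide by $1-s$ and let $s\uparrow1$. Fatou's lemma gives
\[
\alpha p\,\mu_p(fd^p)\le\mu_p(d|\nabla f|)+n\,\mu_pf .
\]
A cut-off removes the condition on the support. Replacing $f$ by $f/(1+d)$, we obtain \eqref{UB} for every $A>1/(p\alpha^{1/p})$. Theorem \ref{kappa} and \eqref{balls} conclude the proof.

\emph{Rank two, step at least three.} Let $V_1,V_2,\dots$ be the layers of the Lie algebra $\mathfrak g$, and let $\zeta$ be a non-zero linear form on $V_3$. Choose an orthonormal basis $X_1,X_2$ of $V_1$ with $\zeta([X_1,[X_1,X_2]])=0$. The quotient of $\mathfrak g$ by $\ker\zeta\oplus V_4\oplus\cdots$ is the Engel algebra, realised by $X_1=\partial_x+y\partial_w+y^2\partial_z$ and $X_2=\partial_y$. We regard $x,y,z$ as functions on $\G$ vanishing at $o$.

Consider the Busemann function
\[
b(g)=\lim_{T\to\infty}\big(T-d(g,\exp TX_1)\big).
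\]
The limit is locally uniform. The function $b$ is $1$-Lipschitz and satisfies $b(o)=0$, $b\le x$ and $b(\exp(tX_1)g)=t+b(g)$. We claim that
\begin{equation}\label{bus}
b(\exp y_0X_2)\le-|y_0|/3 .
\end{equation}
Take a unit speed horizontal curve of length $T+\varepsilon$ from $\exp y_0X_2$ to $\exp TX_1$, and let $Y\ge|y_0|$ be the maximum of $|y|$ along it. Since $z$ vanishes at both ends, $\int y^2\dot x=0$. Since $y$ is $1$-Lipschitz and ends at $0$,
\[
Y^3/3\le\int y^2=\int y^2(1-\dot x)\le Y^2\varepsilon .
\]
This proves \eqref{bus}.

Write the points of $\G$ as $\exp(v)\exp(xX_1)\exp(yX_2)$ with $v\in[\mathfrak g,\mathfrak g]$, and put $u=x+|v|$, for a Euclidean norm $|v|$. Then $X_2u=0$. Since $X_1v=0$ where $y=0$, we have $X_1u>0$ almost everywhere in a neighbourhood $O$ of $o$. Let $0\le\chi\le1$ be smooth, compactly supported in $O$, and equal to $1$ near $o$. Put $F=(-u)_+$ and $f=\chi F$. Then almost everywhere
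\[
|\nabla f|\le-X_1f+2F|\nabla\chi| .
\]
On $\{u\le0\}$ we have $b\le x\le-|v|$, so by \eqref{bus} $b<0$ there except at $o$. By compactness, $b\le-2c$ on the support of $F|\nabla\chi|$, for some $c>0$. Integration by parts gives, for $s>0$,
\[
\int|\nabla f|e^{sb}d\lambda\le s\int fe^{sb}d\lambda-s\int f\,(1-X_1b)\,e^{sb}d\lambda+Ce^{-2cs}.
\]

Here $1-X_1b\ge0$. The open set $W=\{f>0,\ b>-c\}$ contains $\exp(-tX_1)$ for small $t>0$. If $X_1b=1$ almost everywhere on $W$, then $X_2b=0$ there, and $b$ is locally independent of $y$ on $W$. This contradicts \eqref{bus}. So the subtracted term is at least $c'se^{-cs}$ with $c'>0$. We can therefore fix $s$ so large that
\[
\vartheta:=\frac{\int|\nabla f|e^{sb}d\lambda}{s\int fe^{sb}d\lambda}<1 .
\]

Now let $R\to\infty$ and $\varepsilon=s/(\alpha pR^{p-1})$. Define $f_R$ by $f_R(\exp(-RX_1)\delta_\varepsilon g)=f(g)$. Uniformly for $g$ in the support of $f$, the point $\exp(-RX_1)\delta_\varepsilon g$ is at distance $R-\varepsilon b(g)+o(\varepsilon)$ from $o$. At this point
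\[
\alpha d^p=\alpha R^p-sb(g)+o(1),\qquad\varepsilon U^\beta=s/(p\alpha^{1/p})+o(1).
\]
Apply \eqref{UB} to $f_R$, multiply by $\varepsilon$, change variables and pass to the limit. We obtain $1/A\le\vartheta p\alpha^{1/p}$. By Theorem \ref{kappa}, $\kappa(\mu_p)\le\vartheta p\alpha^{1/p}$. Positivity was shown in Theorem \ref{dp}.
\end{proof}

\medskip\noindent\textbf{Heat Kernels with Gaussian Bounds.} Assume that \eqref{PI} holds with $C_R$ independent of $R$. Let $h_t(x,y)$ be Markov transition densities with respect to $\lambda$ which satisfy the Chapman--Kolmogorov equation at all points. Assume that, for some $C_1\geq1$ and all $t,x,y$,
\begin{equation}\label{gauss}
\frac{e^{-C_1d(x,y)^2/t}}{C_1\lambda(B(x,\sqrt t))}\le h_t(x,y)\le\frac{C_1e^{-d(x,y)^2/(C_1t)}}{\lambda(B(x,\sqrt t))}.
\end{equation}
This includes uniformly elliptic operators in divergence form on $\R^N$ with bounded measurable time-independent coefficients \cite{A}, for which gradient bounds fail in general.

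\begin{theorem}
There is $c>0$ such that, for all $o\in\M$ and $t>0$, the measure $d\mu=h_t(o,\cdot)\,d\lambda$ satisfies $\mu^+(E)\ge c\,t^{-1/2}\,\U_2(\mu(E))$. Hence it satisfies $IFI_2$ and $LS_2$ with constants $O(t)$.
\end{theorem}
\begin{proof}
We verify $(R)$ and $(D)$ with $\beta=\frac12$ by means of bridge measures, a tool also used in \cite{BY}. After rescaling, $t=1$ and $\lambda(B(o,1))=1$. Put $u=h_1(o,\cdot)$ and $U=\log(eC_1/u)$, so that $U\ge1$ and $U\asymp1+d^2$. All constants below depend only on those in \eqref{PI} and \eqref{gauss}, so by Remark \ref{const} the conclusion is uniform.

Fix $x$, put $R=d(x)$, and let $N\ge2$ be an integer. Let $z_0=o$ and $z_N=x$, and give $(z_1,\dots,z_{N-1})$ the probability density $u(x)^{-1}\prod_{i=1}^Nh_{1/N}(z_{i-1},z_i)$. Define
\[
\xi_i=Nd(z_{i-1},z_i)^2,\qquad r_i(s)=\frac{h_{s/N}(z_{i-1},z_i)}{h_{1/N}(z_{i-1},z_i)} .
\]
By the Chapman--Kolmogorov equation,
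\begin{equation}\label{bridge}
\E\,r_i(s)=\frac{h_{1+(s-1)/N}(o,x)}{u(x)}\ \text{ for every }i,\qquad\E\prod_ir_i(s)=\frac{h_s(o,x)}{u(x)} .
\end{equation}
With $\sigma=2C_1^2$, \eqref{gauss} and doubling give
\begin{equation}\label{ratio}
r_i(\sigma)\ge c\,e^{\xi_i/(2C_1)},\qquad c\,e^{-C\xi_i}\le r_i(1/\sigma)\le Ce^{-\xi_i}.
\end{equation}

\emph{Regularity.} Take $N=\lceil R^2\rceil+2$. Since $h_\sigma(o,x)/u(x)\le Ce^{C_1R^2}$, the second identity in \eqref{bridge}, \eqref{ratio} and Jensen's inequality give $\E\sum_i\xi_i\le CN$. Using the first identity and Jensen's inequality again,
\[
C\,\E e^{-\xi_N}\ge\E\,r_N(1/\sigma)=\frac1N\sum_i\E\,r_i(1/\sigma)\ge c .
\]
So $\xi_N\le C$ with probability at least $c$. If $d(x,y)\le1/(1+R)$, then on this event $h_{1/N}(z_{N-1},y)\ge c\,h_{1/N}(z_{N-1},x)$ by \eqref{gauss}. Therefore
\[
\frac{u(y)}{u(x)}=\E\,\frac{h_{1/N}(z_{N-1},y)}{h_{1/N}(z_{N-1},x)}\ge c .
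\]
Chaining along a geodesic, we obtain for all $y$, with $\delta=d(x,y)$,
\begin{equation}\label{reg}
|U(y)-U(x)|\le C+C(1+R+\delta)\delta .
\end{equation}
This proves $(R)$.

\emph{Descent.} Let $k\geq1$ and $R^2\ge2k$. Take $N=\lfloor R^2/k\rfloor$ and $s=(\sigma-1)/N\asymp k/R^2$. By the Cauchy--Schwarz inequality, $\sum_i\xi_i\ge R^2\ge kN$. Averaging \eqref{bridge} over $i$ and using \eqref{ratio}, we get
\[
h_{1+s}(o,x)\ge c\,e^{k/(2C_1)}u(x).
\]
Suppose that $u\le e\,u(x)$ on $B(x,K/R)$. If $K/k$ and $R^2/k$ exceed a suitable constant, then $C(1+R+\delta)\delta\le\delta^2/(2C_1s)$ for all $\delta\ge K/R$. By \eqref{reg}, $u(y)\le Cu(x)e^{\delta^2/(2C_1s)}$ for all $y$. Then \eqref{gauss} and doubling give
\[
h_{1+s}(o,x)=\int u(y)h_s(y,x)\,d\lambda(y)\le Cu(x),
\]
with $C$ independent of $k$. For large $k$ this is a contradiction. Since $1/R\asymp\rho(x)$, condition $(D)$ follows.
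\end{proof}

\section{Extension to infinite dimensions}

\paragraph{\textit{Spins:}} Let $\mu$ be a probability measure satisfying \eqref{iso} on a complete separable metric space $\M$, for instance $\mu_p$ on any Carnot group. For a function $f$ on $\M^{\Z^D}$, let $|\nabla_if|$ be the modulus of its gradient in the coordinate $i$.

\paragraph{\textit{Interaction:}} For each finite $X\subset\Z^D$, let $\psi_X$ depend only on the coordinates in $X$. Assume that $|\psi_X|\le M_X$, that $\psi_X$ is $M_X$-Lipschitz in each coordinate, and that
\[
M=\sup_i\sum_{X\ni i}|X|M_X<\infty .
\]
For finite $\Lambda\subset\Z^D$ and a boundary condition $\omega$, let $\E_\Lambda^\omega$ be the probability measure with density proportional to $\exp(\tau\sum_{X\cap\Lambda\ne\emptyset}\psi_X)$ with respect to $\mu^{\otimes\Lambda}$. A Gibbs measure is a probability measure with these conditional distributions.

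\begin{theorem}\label{gibbs}
Let $J$ be a profile. There are $\tau_0,C>0$ such that for $|\tau|<\tau_0$ the Gibbs measure $\nu$ is unique, and
\begin{equation}\label{gifi}
J(\nu f)\le\nu\Big(J(f)^\bq+C\sum_{i\in\Z^D}|\nabla_if|^\bq\Big)^{1/\bq}
\end{equation}
for all Lipschitz cylinder functions $f$ with values in $[0,1]$.
\end{theorem}

For $1<q\le2$ and $J=\U_q$ this is $IFI_q$ with the $l_q$ length of the gradient. Taking $\tau=0$, it holds for all powers $\mu_p^{\otimes n}$, $p\ge2$, with a constant independent of $n$. In \cite[Theorem 6.5]{IKZ} the corresponding result is $IFI_2$, for H-type spins and finite range. The proof follows the sweeping-out strategy of \cite{Z,IKZ}.

\begin{proof}
Let $|\tau|M<1$. The single-site measures $\E_i$ have densities in $[e^{-2},e^2]$ with respect to $\mu$, so they satisfy \eqref{iso} with constant $e^{-4}c_I$. By Theorem \ref{IFI} and the coarea inequality, they satisfy \eqref{ifi} and $\E_i|f-\E_if|\le c_0\E_i|\nabla_if|$, with uniform constants $K_J$ and $c_0$.

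Moving the coordinate $j\ne i$ by a distance $\delta$ changes the logarithm of the density of $\E_i$ by at most $2\delta|\tau|\sum_{X\ni i,j}M_X$. Centring $f$ in the resulting term, we get
\[
|\nabla_j\E_if|\le\E_i\big(|\nabla_jf|+\varepsilon_{ij}|\nabla_if|\big),\qquad\varepsilon_{ij}=2c_0|\tau|\sum_{X\ni i,j}M_X .
\]
The matrix $(\varepsilon_{ij})$ is symmetric. We choose $\tau_0$ so that its row sums are at most $\frac14$.

Fix a finite $\Lambda$ and $\omega$. For weights $k=(k_j)_{j\in\Lambda}$ with $k_j\ge0$, set
\[
\Psi_k(f)=\E_\Lambda^\omega\Big(J(f)^\bq+\sum_{j\in\Lambda}k_j|\nabla_jf|^\bq\Big)^{1/\bq}.
\]
We combine \eqref{ifi} for $\E_i$, the last gradient bound, Minkowski's inequality, and the estimate $(u+\varepsilon v)^\bq\le(1+\varepsilon)(u^\bq+\varepsilon v^\bq)$. This gives $\Psi_k(\E_if)\le\Psi_{T_ik}(f)$, where
\[
(T_ik)_j=(1+\varepsilon_{ij})k_j\quad(j\ne i),\qquad(T_ik)_i=K_J^\bq+\sum_{j\ne i}(1+\varepsilon_{ij})\varepsilon_{ij}k_j .
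\]

Start from $k=0$ and apply the maps $T_i$, $i\in\Lambda$, cyclically. Between two applications of $T_j$, the weight $k_j$ grows by a factor of at most $e^{1/4}$. Since $1+\frac54\cdot\frac14\cdot2e^{1/4}<2$, induction shows that $k_j\le2K_J^\bq$ just after each application of $T_j$. So all weights stay below $C=3K_J^\bq$.

Let $\mathcal P$ be the product of the operators $\E_i$, $i\in\Lambda$, in a fixed order. We have shown that
\[
\E_\Lambda^\omega J(\mathcal P^nf)\le\Psi_{(C,\dots,C)}(f)\quad\text{for all }n.
\]
The kernel of $\mathcal P$ dominates $e^{-2|\Lambda|}\mu^{\otimes\Lambda}$, so $\mathcal P^nf\to\E_\Lambda^\omega f$ uniformly, by Doeblin's theorem. This proves \eqref{gifi} for $\E_\Lambda^\omega$.

Finally, $|\tau|M<1$ implies Dobrushin's uniqueness condition. Hence $\nu$ exists and is unique, and $\E_\Lambda^\omega g\to\nu g$ as $\Lambda\uparrow\Z^D$ for every bounded measurable cylinder function $g$ \cite[Chapter 8]{Ge}. Passing to the limit gives \eqref{gifi}.
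\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967).
\bibitem{BR} Z. Badreddine and L. Rifford, \emph{Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst. Fourier 70 (2020).
\bibitem{BCG} D. Bakry, P. Cattiaux and A. Guillin, \emph{Rate of convergence for ergodic continuous Markov processes: Lyapunov versus Poincar\'e}, J. Funct. Anal. 254 (2008).
\bibitem{BL} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996).
\bibitem{Ba} F. Barthe, \emph{Log-concave and spherical models in isoperimetry}, Geom. Funct. Anal. 12 (2002).
\bibitem{BCR} F. Barthe, P. Cattiaux and C. Roberto, \emph{Isoperimetry between exponential and Gaussian}, Electron. J. Probab. 12 (2007).
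\bibitem{BM} F. Barthe and B. Maurey, \emph{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000).
\bibitem{BY} F. Baudoin and G. Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.
\bibitem{Bo} S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25 (1997).
\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999).
\bibitem{BH} S. G. Bobkov and C. Houdr\'e, \emph{Some connections between isoperimetric and Sobolev-type inequalities}, Mem. Amer. Math. Soc. 129 (1997).
\bibitem{BZ} S. G. Bobkov and B. Zegarli\'nski, \emph{Entropy bounds and isoperimetry}, Mem. Amer. Math. Soc. 176 (2005).
\bibitem{BoR} S. Borza and L. Rizzi, \emph{Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures}, arXiv:2505.09681.
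\bibitem{BDZ} E. Bou Dagher and B. Zegarli\'nski, \emph{Coercive inequalities and $U$-bounds}, arXiv:2105.01759.
\bibitem{BPV} T. Bruno, M. M. Peloso and M. Vallarino, \emph{Local and nonlocal Poincar\'e inequalities on Lie groups}, arXiv:2107.08664.
\bibitem{CFZ} M. Chatzakou, S. Federico and B. Zegarli\'nski, \emph{Poincar\'e inequalities on Carnot groups and spectral gap of Schr\"odinger operators}, J. Lie Theory 35 (2025).
\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.
\bibitem{Gr} P. T. Gressman, \emph{Fractional Poincar\'e and logarithmic Sobolev inequalities for measure spaces}, arXiv:1205.5773.
\bibitem{HZ} W. Hebisch and B. Zegarli\'nski, \emph{Coercive inequalities on metric measure spaces}, J. Funct. Anal. 258 (2010).
\bibitem{IKZ} J. Inglis, V. Kontis and B. Zegarli\'nski, \emph{From $U$-bounds to isoperimetry with applications to H-type groups}, J. Funct. Anal. 260 (2011); arXiv:0912.0236.
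\bibitem{M} E. Milman, \emph{On the role of convexity in functional and isoperimetric inequalities}, arXiv:0804.0453.
\bibitem{MS} E. Milman and S. Sodin, \emph{An isoperimetric inequality for uniformly log-concave measures and uniformly convex bodies}, J. Funct. Anal. 254 (2008).
\bibitem{Q} Y. Qiu, \emph{Optimal subelliptic super-Poincar\'e and isoperimetric inequalities on stratified Lie groups}, arXiv:2411.13430.
\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.
\bibitem{Z} B. Zegarli\'nski, \emph{Isoperimetry for Gibbs measures}, Ann. Probab. 29 (2001).
\end{thebibliography}

\end{document}
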